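# The density of roots of a random p-adic polynomial, from one Jacobian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caruso determined the density of the roots of a Haar-random p-adic polynomial in every finite extension, and more generally in every finite étale algebra. His proof goes through a p-adic Kac–Rice formula. We obtain the density from a single change of variables, whose Jacobian is found by differentiating the equation P(x) = 0. Its properties then follow from the modules O + Ox + ⋯ + Oxᵐ. We also deduce the other theorems in Caruso's introduction, and extend his estimates for the number of roots to every degree n ≥ [K:F].

## 1. The theorem

Let $F$ be a finite extension of $\mathbb Q_p$, with ring of integers $O$, uniformizer $\pi$ and residue field $\mathbb F_q$. Normalize $|\pi|=1/q$. Let $V_m$ be the space of polynomials over $F$ of degree at most $m$. Let $\|\cdot\|$ be the largest absolute value of a coefficient, and let $\Omega_m$ be the unit ball of $V_m$, with Haar measure 1. Throughout, $n\ge1$ and the random polynomial $P$ is uniform in $\Omega_n$.

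Let $E$ be a finite étale $F$-algebra of degree $r$, that is, a finite product of finite field extensions. Write $O_E$ for its maximal order, which has Haar measure 1, and $D_E$ for its discriminant. Put $|t|_E=|N_{E/F}(t)|$, so that $|t|_E=|t|^r$ if $E$ is a field. Call $x\in E$ *new* if $F[x]=E$.

For $x\in E$, let $\chi_x=N_{E/F}(X-x)$ be its characteristic polynomial, and put
$$H(x)=\|\chi_x\|\ge 1,\qquad L_m(x)=O+Ox+\dots+Ox^m,$$
$$\delta(x)=\operatorname{vol}L_{r-1}(x)=|\det(1,x,\dots,x^{r-1})|.$$
The determinant is taken in an $O$-basis of $O_E$.

For a compact subgroup $L\subset E$, let $M(L)$ be the mean of $|t|_E$ under the Haar probability measure of $L$. Evaluation at $x$ is a continuous surjective homomorphism $\Omega_m\to L_m(x)$, so
$$M(L_m(x))=\int_{\Omega_m}|Q(x)|_E\,dQ. \tag{1}$$
Define $\rho_{E,n}=0$ if $n<r$, and otherwise
$$\rho_{E,n}(x)=|D_E|\;\delta(x)\;H(x)^{-n-1}\;M(L_{n-r}(x)). \tag{2}$$
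Finally, put
$$w_j=\int_O|t|^j\,dt=\sum_{k\ge0}(1-q^{-1})q^{-k(j+1)}=\frac{q^{j+1}-q^j}{q^{j+1}-1}.$$

**Theorem 1** (Caruso [3], Theorems A and B and their étale version).

**(A)** *For every Borel set $U\subset E$, the expected number of new roots of $P$ in $U$ is $\int_U\rho_{E,n}$. The expected number of all roots in $U$ is*
$$\sum_{E'\subset E}\ \int_{U\cap E'}\rho_{E',n}(x)\,dx,$$
*where $E'$ runs over the $F$-subalgebras of $E$.*

**(B)** *The densities have the following properties.*

1. *$\rho_{E,n}(x)=0$ if $x$ is not new or $n<r$.*
2. *$\rho_{E,n}$ is continuous on $E$.*
3. *$\rho_{E,n}$ is invariant under isomorphisms of $F$-algebras.*
4. *If $\begin{pmatrix}a&b\\c&d\end{pmatrix}\in \mathrm{GL}_2(O)$ and $cx+d$ is invertible, then*
$$\rho_{E,n}\Big(\frac{ax+b}{cx+d}\Big)=|cx+d|_E^2\;\rho_{E,n}(x).$$
5. *If $E$ is a field, then $\rho_{E,n}(x)\le\rho_{E,n+1}(x)$. The inequality is strict exactly when $x$ is new and $r-1\le n<2r-1$.*
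6. *If $x\in O_E$ is new, then*
$$\rho_{E,r}(x)=\frac{|D_E|\,w_r}{[O_E:O[x]]},\qquad \rho_{E,n}(x)=|D_E|\int_{O[x]}|t|_E\,dt\quad(n\ge 2r-1).$$
7. *$\rho_{E,n}=\rho_{E,2r-1}$ on all of $E$ for $n\ge 2r-1$.*

The statement corrects two slips in the October 2021 version of [3]. There, property 5 omits $n=r-1$, where strictness is forced by properties 1 and 6. Also, the étale density is written there with $\operatorname{vol}O[x]$, which must be read as $\delta(x)$ when $x$ is not integral.

### Previous work

Evans [4] introduced Kac–Rice methods over the p-adic numbers. The only proof of Theorem 1 that I know is Caruso's, and later papers such as [7, 8] quote it. That proof establishes a Kac–Rice formula and evaluates a limit of integrals at each new integral point. It then applies dominated convergence twice, exhausts the new elements by compact sets, and treats $|x|>1$ separately. Continuity and property 4 are checked case by case. Étale algebras need a second pass.

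Changing variables between roots and coefficients is a classical idea.

- Serre [6] used it for Eisenstein polynomials. The Jacobian of $x\mapsto\chi_x$ for étale algebras, which covers the case $n=r$, is computed for example in [1, §3].
- The Jacobian of polynomial multiplication is a resultant. See [2] for its use with random p-adic polynomials.
- Götze, Kaliada and Zaporozhets [5] derived correlation functions of real zeros from the coarea formula.

### What is new

The contribution is the proof of Theorem 1.

- Part (A) is one application of the area formula to $(x,Q)\mapsto\chi_xQ$. It treats fields and étale algebras, and integral and nonintegral roots, at once. There are no limits to interchange. The Jacobian could be assembled from the two classical ones above, but a block triangular matrix gives it directly.
- In part (B), continuity is immediate from (2), and property 4 is a count of exponents. Property 5 is the monotonicity of $L\mapsto M(L)$. Property 7 is one polynomial division.

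Sections 2 and 3 contain the whole proof and use no result of [3]. Sections 4 and 5 derive Theorems C–G of [3], with D and E in a stronger form.

## 2. Proof of (A)

We use three textbook facts.

- Gauss's lemma: $\|AB\|=\|A\|\,\|B\|$.
- The zero set of a nonzero polynomial is null. So $P$ is almost surely squarefree of degree $n$.
- The discriminant of $\chi_x$ is $\pm N_{E/F}(\chi_x'(x))=\det(\operatorname{Tr}x^{i+j})_{0\le i,j<r}$. Changing to a basis of $O_E$ gives
$$|\chi_x'(x)|_E=|D_E|\,\delta(x)^2. \tag{3}$$

We also need the standard area formula, a form of which is used in [3] as well. We include its proof.

**Lemma 2.** *Let $\Phi:F^N\to F^N$ be a polynomial map, and let $S$ be a Borel set on which $J=\det d\Phi$ does not vanish. Then*
$$\int_{F^N}\#\big(S\cap\Phi^{-1}(y)\big)\,dy=\int_S|J|.$$

*Proof.* Both sides are countably additive in $S$, so we may assume that $S$ lies in a small ball $B$ around a point $a$ with $J(a)\neq0$. Composing with $(d\Phi_a)^{-1}$ divides both sides by $|J(a)|$. After translations we may therefore assume that $a=0$ and $\Phi(h)=h+g(h)$, where $g$ has only terms of degree at least 2.

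If $B$ is small enough, then on $B$ we have $|J|=1$ and $\|g(h)-g(h')\|\le\frac12\|h-h'\|$. So $\Phi$ is an isometry of $B$ into itself, and it is onto because $B$ is compact. It permutes the balls of each radius, so it preserves measure. Both sides equal $\operatorname{vol}S$. ∎

A new element $x$ has minimal polynomial $\chi_x$, so a nonzero $P$ has no new roots if $n<r$. Assume $n\ge r$ and consider
$$\Phi:E\times V_{n-r}\to V_n,\qquad \Phi(x,Q)=\chi_x\,Q.$$
In the monomial bases and a basis of $O_E$, this is a polynomial map $F^{n+1}\to F^{n+1}$.

**Lemma 3.** *If $x$ is new, then $|\det d\Phi_{(x,Q)}|=|D_E|\,\delta(x)\,|Q(x)|_E$.*

*Proof.* Put $P=\chi_xQ$. Define a linear map $\Lambda:V_n\to E\times V_{n-r}$ by
$$\Lambda(R+\chi_xT)=(R(x),T),\qquad \deg R<r.$$
The basis $1,\dots,X^{r-1},\chi_x,\dots,X^{n-r}\chi_x$ is unitriangular in the monomials. Hence $|\det\Lambda|=\delta(x)\ne0$.

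Differentiating the identity $\Phi(x,Q)(x)=0$ in the direction $(h,T)$ gives
$$\big(d\Phi(h,T)\big)(x)=-P'(x)\,h.$$
Also $d\Phi(0,T)=\chi_xT$. So, for some linear map $\ell$,
$$\Lambda\circ d\Phi:\ (h,T)\longmapsto\big(-P'(x)h,\ T+\ell(h)\big).$$
This map is block triangular. Taking determinants gives
$$\delta(x)\,|\det d\Phi|=|P'(x)|_E=|\chi_x'(x)|_E\,|Q(x)|_E .$$
Now apply (3). ∎

**Proof of (A).** Let $S$ be the set of pairs $(x,Q)$ such that $x\in U$ is new, $Q(x)$ is invertible, and $\chi_xQ\in\Omega_n$. For squarefree $P\in\Omega_n$, the points of $S$ above $P$ are exactly the pairs $(x,P/\chi_x)$ with $x$ a new root of $P$ in $U$.

By Gauss's lemma, the condition $\chi_xQ\in\Omega_n$ means $\|Q\|\le1/H(x)$. By Lemmas 2 and 3, the expected number of new roots in $U$ is therefore
$$\int_S|\det d\Phi|=\int_U|D_E|\,\delta(x)\int_{\|Q\|\le 1/H(x)}|Q(x)|_E\;dQ\,dx.$$
On the right we dropped the conditions that $x$ is new and $Q(x)$ is invertible, since the integrand vanishes when either fails.

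The inner integrand is homogeneous of degree $r$ on a space of dimension $n-r+1$. By scaling and (1), the inner integral is $H(x)^{-n-1}M(L_{n-r}(x))$. This proves the first assertion. The second follows because each root $x$ is new in exactly one subalgebra, namely the étale algebra $F[x]$. ∎

## 3. Proof of (B)

**Properties 1–3.** We have $\delta(x)=0$ exactly when $x$ is not new. The functions $\delta$ and $H\ge1$ are continuous. So is (1), being the integral of a jointly continuous function over a compact set. All of these are invariant under isomorphisms.

**Property 4.** Put $j=cx+d$ and $y=(ax+b)/j$. The substitution
$$Q\longmapsto(cX+d)^m\,Q\Big(\frac{aX+b}{cX+d}\Big)$$
is a linear automorphism of $V_m$, whose inverse comes from the inverse matrix. It therefore maps $\Omega_m$ onto itself and preserves $\|\cdot\|$. Evaluating at $x$ gives $L_m(x)=j^mL_m(y)$.

For $m=r$, the substitution sends $\chi_y$ to
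$$N_{E/F}\big(aX+b-y(cX+d)\big)=\frac{(ad-bc)^r}{N_{E/F}(j)}\,\chi_x .$$
Hence
$$\delta(y)=|j|_E^{1-r}\delta(x),\qquad H(y)=|j|_E^{-1}H(x),\qquad M(L_{n-r}(y))=|j|_E^{r-n}M(L_{n-r}(x)).$$
In (2) the exponents add up to $(1-r)+(n+1)+(r-n)=2$.

**Property 6.** If $x\in O_E$ is new, then $H(x)=1$ and
$$O=L_0(x)\subsetneq L_1(x)\subsetneq\dots\subsetneq L_{r-1}(x)=O[x]=L_r(x)=L_{r+1}(x)=\cdots. \tag{4}$$
Both formulas follow from (2), since $M(O)=w_r$ and $\delta(x)=\operatorname{vol}O[x]$.

**Property 5.** We may assume that $x$ is new. By property 4 applied to $1/x$, we may also assume that $x\in O_E$. The cases $n<r$ follow from properties 1 and 6. For $n\ge r$, by (4) it suffices to show that $M(L)<M(L')$ for compact subgroups $L\subsetneq L'$.

Since $E$ is a field, $B_s=\{t:|t|_E\le s\}$ is an open subgroup for each $s>0$. Hence
$$M(L)=\int_0^\infty\Pr_{t\in L}\,(t\notin B_s)\,ds=\int_0^\infty\Big(1-\frac1{[L+B_s:B_s]}\Big)ds .$$
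Replacing $L$ by $L'$ cannot decrease the index. It increases the index for all small $s$, because a point of $L'\setminus L$ has positive distance from $L$.

This completes the proof for fields, where property 7 is part of property 5.

**Property 7 for general $E$.** Fix $x$ and put $u_m=H(x)^{-m}M(L_m(x))$. By (2), we must show that $u_m$ is constant for $m\ge r-1$.

Let $A=\alpha\chi_x$, with $\alpha\in F$ chosen so that $\|A\|=1$. For any $d>r$, choose a monic $B\in O[X]$ of degree $d$ that is irreducible modulo $\pi$. The reduction of $A$ is nonzero of degree less than $d$, so $A$ is a unit of the local ring $O[X]/(B)$. This has two consequences.

- The resultant $\operatorname{Res}(A,B)=\alpha^dN_{E/F}(B(x))$ is a unit. So $|B(x)|_E=H(x)^d$.
- Every $C\in\Omega_{m+d}$ can be written $C=AR+BT$ with $R,T\in O[X]$ and $\deg R<d$. If $m\ge r-1$, then $\deg T\le m$. Since $A(x)=0$, we get $L_{m+d}(x)=B(x)L_m(x)$.

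Thus $u_{m+d}=u_m$ for all $m\ge r-1$ and all $d>r$. In particular $u_m=u_{m+r+2}=u_{m+1}$. Theorem 1 is proved. ∎

## 4. The number of roots in a field

Write $\rho_n(E)=\int_E\rho_{E,n}$. Let $\mu$, $\varphi$ and $\sigma$ be the Möbius, Euler and sum-of-divisors functions.

**Theorem 4.** *Let $n\ge r$ and $\kappa=1-q^{-(n-r+1)}$.*

*(a) If $K/F$ is a field extension of degree $r$ and residue degree $f$, then*
$$\Big|\frac{\rho_n(K)}{|D_K|}-\kappa\sum_{m\mid f}\mu(f/m)\,q^{m-f}\Big|\le 3q^{-f}.$$

*(b) With $K$ running over the extensions of degree $r$ in an algebraic closure $\bar F$,*
$$\Big|\sum_K\rho_n(K)-\kappa\sum_{m\mid r}\varphi(r/m)\,q^{m-r}\Big|\le3\sigma(r)\,q^{-r}.$$

For $n=r$ we have $\kappa=1-1/q$. For $n\ge2r-1$ we have $1-\kappa\le q^{-r}$. The two divisor sums lie in $[0,1]$ and $[0,r]$, so in that range we may replace $\kappa$ by 1 if we replace 3 by 4. Since $\sigma(r)=O(r\log\log r)$, this gives Theorems D and E of [3]. For $r<n<2r-1$, an error $O(q^{-f})$ is obtained in [3] only for unramified $K$.

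The decomposition by residue classes below is Caruso's. Estimating $M(L)$ directly handles every $n$ at once.

*Proof of (a).* Let $\mathfrak m$ be the maximal ideal of $O_K$, and put $\varepsilon=q^{-f}$. Reversing the coefficients of $P$ preserves its law and inverts its roots. So
$$\rho_n(K)=\int_{O_K}\rho_{K,n}+\int_{\mathfrak m}\rho_{K,n}. \tag{5}$$
On $O_K$ we have $\rho_{K,n}/|D_K|=\delta\cdot M(L_{n-r})\le\delta\le1$. Hence $\mathfrak m$ contributes at most $\varepsilon$ to $\rho_n(K)/|D_K|$ through the second integral.

Let $G$ be the set of $x\in O_K$ whose residue generates $\mathbb F_{q^f}$ over $\mathbb F_q$. By Möbius inversion, its measure is $\gamma_f=\sum_{m\mid f}\mu(f/m)q^{m-f}$.

*Outside $G$.* If the residue of $x$ has degree $d<f$, then $\delta(x)=\operatorname{vol}O[x]\le q^{d-f}$. Such $x$ have measure at most $q^{d-f}$. So $O_K\setminus G$ contributes at most $\sum_{d\le f/2}q^{2d-2f}\le\frac43\varepsilon$.

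*On $G$.* The image of $L_{n-r}(x)$ in the residue field has $q^k$ elements, where $k=\min(n-r+1,f)$. A random $t\in L_{n-r}(x)$ is thus a unit with probability $1-q^{-k}$, and otherwise $|t|_K\le\varepsilon$. Hence
$$\kappa-\varepsilon\le M(L_{n-r}(x))\le\kappa+\varepsilon/2 .$$

Let $\psi\in O[X]$ lift the minimal polynomial of the residue of $x$. Then $\psi'(x)$ is a unit, and $\psi(x+t)\equiv\psi(x)+\psi'(x)t \pmod{\mathfrak m^2}$ for $t\in\mathfrak m$. So $\psi(y)$ is a uniformizer for all but a fraction $\varepsilon$ of the points $y\in x+\mathfrak m$. For these $y$, the closed ring $O[y]$ contains a uniformizer and maps onto the residue field. It therefore equals $O_K$, and $\delta(y)=1$.

So the contribution of $G$ lies between $\gamma_f(1-\varepsilon)(\kappa-\varepsilon)\ge\gamma_f\kappa-2\varepsilon$ and $\gamma_f\kappa+\varepsilon/2$. Since $1+\frac43+\frac12<3$, part (a) follows.

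*Proof of (b).* Serre's mass formula [6] says that $\sum|D_K|=e\,q^{1-e}$, summed over the totally ramified $K\subset\bar F$ of degree $e$.

This also follows from Theorem 1 with $n=e$. Count the roots of $P$ that are uniformizers of such fields. By property 6 their expected number is $w_e\,q^{-1}(1-q^{-1})\sum|D_K|$. Almost surely there are $e$ such roots if $P$ is a scalar multiple of an Eisenstein polynomial, and none otherwise. Given the leading coefficient $a$, that event has probability $|a|^eq^{-e}(1-q^{-1})$. Averaging over $a$ and comparing gives the formula.

Apply it over the unramified extension of degree $f$, with $e=r/f$. This gives $\sum|D_K|=(r/f)\,q^{f-r}$, summed over the fields of degree $r$ and residue degree $f$. By (a), $\sum_K\rho_n(K)$ differs from
$$\kappa\sum_{f\mid r}\frac rf\,q^{f-r}\gamma_f=\kappa\sum_{m\mid r}\varphi(r/m)\,q^{m-r}$$
by at most $3q^{-r}\sum_{f\mid r}r/f=3\sigma(r)q^{-r}$. The displayed equality uses $\varphi(k)=\sum_{d\mid k}\mu(d)\,k/d$. ∎

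By (5), $\rho_n(F)=w_1(1+q^{-1})=1$. For $n\ge2r-1$, part (b) shows that each degree $j$ with $2\le j\le r$ contributes $1+O(j^2q^{-j/2})$ roots. So $P$ has on average $r+O(1/q)$ roots of degree at most $r$, with an absolute implied constant.

## 5. The remaining theorems of [3]

### Quadratic algebras (Theorems C and F)

One recursion replaces three separate calculations in [3]. Let $r=2$, write $O_E=O\oplus O\omega$, and let $x=a+b\omega\in O_E$. Then $\delta(x)=|b|$. If $|b|=q^{-k}$, then $O[x]$ is $R_k=O+\pi^kO_E$.

For $k\ge1$, the subgroup $\pi R_{k-1}$ has index $q$ in $R_k$, and its complement consists of units. So
$$M(R_k)=1-q^{-1}+q^{-3}M(R_{k-1}).$$
The fixed point of this recursion is $w_2$. Hence
$$\frac{\rho_{E,2}(x)}{|D_E|}=w_2|b|,\qquad \frac{\rho_{E,n}(x)}{|D_E|}=w_2|b|+\big(M(O_E)-w_2\big)|b|^4\quad(n\ge3). \tag{6}$$
Here $M(O_E)$ is $q^2/(q^2+1)$, $w_1$ or $w_1^2$, according as $E$ is an unramified field, a ramified field or $F^2$.

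For a field $K$, the integrals of $|b|^j$ over $O_K$ and $\mathfrak m$ add up to $w_j(1+q^{-j-2})$ in the unramified case. In the ramified case, with $\omega$ a uniformizer, they add up to $w_j(1+q^{-1})$. Substituting (6) in (5) gives Theorem C, namely these values of $\rho_n(K)/|D_K|$:

| | $n=2$ | $n\ge3$ |
|---|---|---|
| unramified | $\dfrac{q^2-q+1}{q^2+q+1}$ | $\dfrac{q^4+1}{q^4+q^3+q^2+q+1}$ |
| ramified | $\dfrac{q^2}{q^2+q+1}$ | $\dfrac{q^2(q^2+1)}{q^4+q^3+q^2+q+1}$ |

Now let $U\ni u$ and $V\ni v$ be disjoint balls in $O$, containing $Z_U$ and $Z_V$ roots of $P$. The product $Z_UZ_V$ counts the roots in $U\times V\subset F^2$. Every point of $U\times V$ is new and has $\delta=|u-v|$. Since $\mathbb E Z_U=w_1\operatorname{vol}U$, formula (6) gives Theorem F: for $n\ge3$,
$$\frac{\operatorname{Cov}(Z_U,Z_V)}{\mathbb EZ_U\;\mathbb EZ_V}=-1+\frac{(q+1)^2}{q^2+q+1}\,|u-v|-\frac{q}{q^2+q+1}\,|u-v|^4 .$$

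### The mass formula (Theorem G)

The claim is that, for $n\ge r$,
$$s(r,n):=\sum_E\frac{\rho_n(E)}{\#\operatorname{Aut}_F(E)}=1,$$
where $E$ runs over the isomorphism classes of étale algebras of degree $r$. We give Caruso's argument, phrased in terms of divisors.

A monic squarefree $A$ of degree $r$ equals $\chi_x$ for exactly $\#\operatorname{Aut}_F(E)$ new elements $x\in E$ if $E\simeq F[X]/(A)$, and for none otherwise. So $s(r,n)$ is the expected number of monic divisors of $P$ of degree $r$.

Set $s(0,n)=1$. Passing to the complementary divisor gives $s(r,n)=s(n-r,n)$, so we may assume $1\le r\le n/2$. Property 7 then gives $s(r,n)=s(r,n-1)$, which is 1 by induction on $n$. ∎
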